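\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=28mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{tw}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{mtw}{Main Theorem}
\theoremstyle{definition}
\newtheorem{de}[lem]{Definition}
\newtheorem*{open}{Open problem}

\newcommand{\gi}{\operatorname{girth}}
\newcommand{\dw}{d_{\mathcal W}}
\newcommand{\xj}{X^{(1)}}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathbb F_2}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The Haagerup property without lacunarity]{The Haagerup property for graphical small cancellation groups without lacunarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Haagerup property for finitely generated graphical $C'(\lambda)$--groups whose relators carry walls that satisfy the $\beta$--condition with $\beta\ge3\lambda$ and give uniformly proper pseudo-metrics on the relators. The lacunarity assumptions of Arzhantseva--Osajda and of Osajda are not needed. The main step is a canonical extension of positive definite kernels from the relators to the whole complex. We also show that the conclusion cannot be strengthened to Property PW: for every $\lambda$, some group satisfying our assumptions has no proper action on a space with walls.
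\end{abstract}

\maketitle

\section{Introduction}

This paper has two purposes. The first is to prove the Haagerup property for graphical small cancellation groups with walls in their relators, however many edges two relators share. The second is to show that such groups need not act properly on any space with walls.

A countable group has the \emph{Haagerup property} if the constant function $1$ is a pointwise limit of positive definite functions vanishing at infinity. Equivalently, the group has a proper affine isometric action on a Hilbert space \cite{CCJJV}. The property goes back to Haagerup's work on free groups \cite{Haa}, and it implies the Baum--Connes conjecture with coefficients \cite{HK}. A sufficient condition is \emph{Property PW}, the existence of a proper action on a space with walls or, equivalently, on a CAT(0) cube complex \cite{Cor}.

Classical $C'(1/6)$--groups have Property PW, by Wise \cite{W04} for finite presentations and by Arzhantseva and Osajda \cite{AO15} for infinite ones. Graphical small cancellation groups may be infinite and have Property (T) \cite{Gro,OW}, so some assumption on the relators is needed. Suppose that each relator has walls whose edges are far apart compared with the girth (the \emph{$\beta$--condition}). Wise \cite{W21} joins these into walls for the group. Arzhantseva and Osajda \cite{AO} proved that the resulting action is proper under their \emph{lacunary walling condition}. Osajda \cite{Osa} proved a variant allowing sublinear separation, and used it to construct non-exact groups with Property PW.

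Both results assume \emph{lacunarity}: the number of edges that a relator shares with another one is at most linear in its girth. Small cancellation bounds only the diameter of such an intersection, and the number of its edges may be exponential in the girth. Without lacunarity, Wise's walls may fail to give a proper action \cite[\S8.2]{AO}. We show that the Haagerup property holds nevertheless. The terminology is recalled in \S\S\ref{s:cx}--\ref{s:walls}.

\begin{mtw}
Let $G$ be a finitely generated group given by a graphical $C'(\lambda)$--presentation, $\lambda\le1/6$, whose relators are graphs with walls satisfying the $\beta$--condition for some $\beta\ge3\lambda$. Suppose that, for some function $\Phi$ tending to infinity, the wall pseudo-metric and the path metric of every relator $r$ satisfy $\dw\ge\Phi(d_r)$. Then $G$ has the Haagerup property.
\end{mtw}

The lacunary walling condition of \cite{AO} implies these assumptions, with $\lambda=\beta/5$ and $\Phi(t)=(1-\delta)t$. Thus, for the Haagerup property, its lacunarity and compatibility parts can be deleted, and its $\delta$--condition can be replaced by separation at an arbitrarily slow rate. The assumption on $\Phi$ is void for finite presentations. For $\beta=1/2$ the small cancellation constant is the classical $1/6$.

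The Main Theorem follows from a result on complexes in which walls do not appear. Call a uniform coarse embedding of the relators into a Hilbert space \emph{straight} if it sends consecutive edges to orthonormal vectors along all paths up to the length of three pieces (Definition~\ref{d:straight}).

\begin{tw}\label{t:kernel}
Let $X$ be a simply connected $C'(\lambda)$--complex of bounded degree, $\lambda\le1/6$, whose relators have a straight embedding $(F_r)$. For every $q\in(0,1)$, the kernels $q^{\|F_r(x)-F_r(y)\|^2}$ on the relators extend canonically to a positive definite kernel $K_q$ on $X^{(0)}$, and $K_q(x,y)\to0$ uniformly as $d(x,y)\to\infty$. Every group acting properly on $X$ has the Haagerup property.
\end{tw}

The kernel $K_q$ is obtained by gluing the Hilbert spaces of the relators as orthogonally as possible. For a tree-like pattern of gluings this is the classical completion of positive definite matrices, or the construction of a decomposable Gaussian Markov field \cite{GJSW,Lau}; see \cite{BT} for a use of such completions in free groups. Our pattern is not tree-like. It is the nerve of the relators, which is systolic by a theorem of Osajda and Prytu\l a \cite{OP} extending one of Wise. We use that such complexes can be dismantled, an idea going back to \cite{AF} (see \cite{Pol} for infinite graphs).

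The theorems of \cite{AO,Osa} give Property PW, and ours does not. This is unavoidable.

\begin{tw}\label{t:nopw}
For every $\lambda\in(0,1/6]$ there are $\kappa>0$ and a finitely generated group $G$ with a graphical $C'(\lambda)$--presentation such that:
\begin{enumerate}[\rm(i)]
\item every relator $r$ is a graph with walls satisfying the $\beta$--condition for $\beta=1/2$, and $\dw\ge\kappa\, d_r$ on $r$;
\item $G$ has the Haagerup property but not Property PW.
\end{enumerate}
\end{tw}

So it is not only Wise's walls that fail to give a proper action here: every system of walls does. Our constant $\kappa$ tends to $0$ with $\lambda$, and we do not settle the following question.

\begin{open}
Given $\beta$ and $\kappa$, is there $\lambda>0$ such that every $C'(\lambda)$--presentation with the $\beta$--condition and with $\dw\ge\kappa\, d_r$ on relators defines a group with Property PW?
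\end{open}

\noindent{\bf Organisation.} In \S\ref{s:cx} we recall small cancellation complexes and study their nerves. In \S\ref{s:walls} we pass from walls to straight embeddings and prove three lemmas on kernels. In \S\ref{s:ext} we construct $K_q$ and prove its decay. Theorem~\ref{t:kernel} and the Main Theorem are deduced in \S\ref{s:main}, and Theorem~\ref{t:nopw} is proved in \S\ref{s:opt}.

\section{Small cancellation complexes}\label{s:cx}

\subsection{Complexes and presentations}
We follow the setting of \cite{AO}. Graphs have no loops or multiple edges, except for $Y^{(1)}$ below. A path is \emph{reduced} if it does not backtrack. Let $\xj$ be a connected graph of bounded degree. Let $r_i\to\xj$ be locally injective maps from finite connected graphs with all degrees at least $2$, called \emph{relators}. The complex $X$ is obtained by attaching a cone over each relator, and is assumed to be simply connected.

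A \emph{piece} is a reduced path in $\xj$ with lifts to $r_i$ and to $r_j$ that are not related by an isomorphism $r_i\to r_j$ over $\xj$; here $i=j$ is allowed. We call $X$ a \emph{$C'(\lambda)$--complex} if every piece that lifts to $r_i$ is shorter than $\lambda\gi r_i$. We always assume $\lambda\le1/6$, so that the $C(7)$--condition holds. Automorphisms of $X$ are automorphisms of $\xj$ that permute the images of the relators.

A \emph{graphical presentation} consists of a finite graph $Y^{(1)}$ and relators $r_i\to Y^{(1)}$. It defines the fundamental group $G$ of the coned-off space. It is a \emph{$C'(\lambda)$--presentation} if the universal cover $X$ of that space is a $C'(\lambda)$--complex. Pruning trees from the relators changes neither $G$ nor the validity of our assumptions, so the restriction on degrees is harmless.

The image of a relator in $\xj$ is called a \emph{cell}. We may assume that every edge lies in a cell. Indeed, along each other edge we attach a coned-off triangle with one new vertex. This creates no non-trivial piece, preserves the distances in $\xj$, and is compatible with all automorphisms.

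The \emph{nerve} $\N$ has the cells as vertices, and finitely many cells span a simplex if they have a common vertex. It need not be locally finite.

\begin{tw}[{\cite[Lemma 6.11 and Theorem 7.10]{OP}}]\label{t:OP}
Relators embed into $\xj$. The intersection of two distinct cells is empty or a tree. Three cells that meet pairwise have a common vertex. The nerve $\N$ is $7$--systolic; that is, it is a connected, simply connected flag complex without induced cycles of length $4$, $5$ or $6$.
\end{tw}

Reduced paths in the intersection of distinct cells $c,c'$ are pieces. Hence this tree has diameter less than both $\lambda\gi c$ and $\lambda\gi c'$.

\begin{lem}[Three pieces]\label{l:three}
Let $f,c_1,\dots,c_m$ be cells different from a cell $c$. If $f$ meets $c$ and every $c_j$, then $T=c\cap(f\cup c_1\cup\dots\cup c_m)$ is a tree of diameter less than $3\lambda\gi c$.
\end{lem}

\begin{proof}
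Every non-empty $c\cap c_j$ meets $c\cap f$. Hence any two points of $T$, including interior points of edges, are joined in $T$ by a path shorter than $3\lambda\gi c\le\frac12\gi c$. A shortest cycle in $T$ would be isometrically embedded in $T$, and would contain two points at distance at least $\frac12\gi c$.
\end{proof}

\subsection{Dismantling the nerve}
A finite set $Z$ of cells is \emph{admissible} if the full subcomplex of $\N$ spanned by $Z$ is connected and simply connected. A vertex $v\in Z$ is \emph{dominated} by $f\in Z$ if $f$ is adjacent to $v$ and to all other neighbours of $v$ in $Z$. Adding or removing a dominated vertex does not change the homotopy type, so it preserves admissibility.

Let $Z$ be an admissible set or the whole of $\N$, with its own path metric, and fix $o\in Z$. The spheres around $o$ are called \emph{layers}. For $v\ne o$, let $v\dn$ be the set of neighbours of $v$ in the preceding layer.

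\begin{lem}\label{l:layers}
Each set $v\dn$ is a clique. If $v,w$ are adjacent and lie in the same layer, then one of $v\dn,w\dn$ contains the other.
\end{lem}

\begin{proof}
The complex spanned by $Z$ is systolic. Hence $v\dn$ is a clique, and $v\dn\cap w\dn\neq\emptyset$ for adjacent $v,w$ in one layer; see \cite[Theorem 8.1]{Che} and \cite[Lemma 7.7]{JS}. Suppose that $a\in v\dn\setminus w\dn$ and $a'\in w\dn\setminus v\dn$. Then $a,a'$ are not adjacent, as there is no induced $4$--cycle. A vertex $b\in v\dn\cap w\dn$ is adjacent to both. Choose $u\in a\dn\cap b\dn$ and $u'\in a'{}\dn\cap b\dn$; these are equal or adjacent. A shortest path from $a$ to $a'$ inside $\{a,u,u',a'\}$, together with $w$ and $v$, is an induced cycle of length $5$ or $6$. This is a contradiction.
\end{proof}

\begin{lem}\label{l:exhaust}
Every finite set of cells is contained in an admissible set.
\end{lem}

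\begin{proof}
Fix $o\in\N$. Enlarge the given set to a finite set $Z\ni o$ such that $v\dn\cap Z\ne\emptyset$ for all $v\in Z\setminus\{o\}$, the layers being those of $\N$. In the last layer meeting $Z$, choose $v\in Z$ with $|v\dn\cap Z|$ minimal. By Lemma~\ref{l:layers}, every element of $v\dn\cap Z$ dominates $v$ in $Z$. Removing $v$ and repeating, we arrive at $\{o\}$.
\end{proof}

\begin{lem}\label{l:dom}
Let $\gamma$ be a geodesic in an admissible set $Z\ne\gamma$, starting at $o$ and possibly of length $0$. The last layer $\Lambda$ not contained in $\gamma$ contains a dominated vertex that is not an end of $\gamma$.
\end{lem}

\begin{proof}
The layer after $\Lambda$ is either empty or a single vertex $u\in\gamma$. Put $\sigma=\Lambda\cap\gamma$ in the first case and $\sigma=u\dn$ in the second. Then $\sigma$ is a clique, possibly empty, containing $\Lambda\cap\gamma$.

Suppose that $\sigma\ne\Lambda$, and choose $v\in\Lambda\setminus\sigma$ with $|v\dn|$ minimal. It has no neighbour in the next layer. The sets $w\dn$, where $w$ is $v$ or a neighbour of $v$ in $\sigma$, are pairwise nested. Choose $f$ in the smallest of them. Every other neighbour $w$ of $v$ in $\Lambda$ has $w\dn\supseteq v\dn\ni f$. So $f$ dominates $v$, and $v\notin\gamma$.

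If $\sigma=\Lambda$, then $\Lambda=u\dn$ is a clique with at least two vertices, and it contains no end of $\gamma$. Take distinct $v,w\in\Lambda$ with $v\dn\subseteq w\dn$. Then $w$ dominates $v$.
\end{proof}

\section{Walls and kernels on relators}\label{s:walls}

\subsection{Straight embeddings}
A \emph{wall} in a connected graph is the set of edges joining a non-empty proper set of vertices to its complement. A \emph{graph with walls} is a graph whose edge set is partitioned into walls. Its \emph{wall pseudo-metric} $\dw$ counts the walls separating two vertices. A relator $r$ with walls satisfies the \emph{$\beta$--condition} if
\[
d_r(e,e')+1\ge\beta\gi r
\]
for all distinct edges $e,e'$ of a common wall. In \cite{AO} both sides of a wall are required to be connected. This makes no difference: splitting walls into minimal ones preserves the $\beta$--condition and does not decrease $\dw$.

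\begin{de}\label{d:straight}
For each cell $c$ let $F_c$ be a map from the vertices of $c$ to a real Hilbert space, and put $\psi_c(x,y)=\|F_c(x)-F_c(y)\|^2$. The family $(F_c)$ is a \emph{straight embedding} if:
\begin{enumerate}[(S1)]
\item $\psi_c(x,y)=d_c(x,y)$ whenever $d_c(x,y)\le1$ or $d_c(x,y)<3\lambda\gi c$;
\item $\psi_c\ge\Phi(d_c)$ for a non-decreasing function $\Phi$, independent of $c$, which tends to infinity and has $\Phi(1)>0$.
\end{enumerate}
\end{de}

The auxiliary triangles of \S\ref{s:cx} are embedded as equilateral triangles. A reduced path in $c$ shorter than $3\lambda\gi c$ is a geodesic. Hence $\psi_c=d_T$ on every subtree $T\subseteq c$ of diameter less than $3\lambda\gi c$.

\begin{lem}\label{l:wallsstraight}
Under the assumptions of the Main Theorem, the cells of the universal cover $X$ have a straight embedding.
\end{lem}

\begin{proof}
We may assume that $\Phi$ is non-decreasing. Let $r$ be a relator of girth $g$. Recording the side of each wall gives a map $F$ to a Euclidean unit cube with $\|F(x)-F(y)\|^2=\dw(x,y)$. By the $\beta$--condition, a reduced path shorter than $3\lambda g+1$ crosses every wall at most once. This gives (S1).

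Choose $t_0$ with $\Phi(t_0)>0$. If $3\lambda g>t_0$, then $\dw\ge1$ on distinct vertices, so these relators satisfy (S2). There are only finitely many other relators up to isomorphism, because $Y^{(1)}$ has finitely many closed paths of bounded length and a shortest cycle of a relator is not a piece. It remains to find an \emph{injective} map satisfying (S1) for each of them.

If $3\lambda g\le2$, a regular simplex will do. Otherwise let $v$ be a vertex with neighbours $u_1,\dots,u_k$. The vectors $e_j=F(u_j)-F(v)$ are orthonormal. Let $F_v$ agree with $F$ away from $v$, and put
\[
F_v(v)=F(v)+\tfrac1k\textstyle\sum_je_j+k^{-1/2}\epsilon,
\]
where $\epsilon$ is a unit vector in a new orthogonal direction. If $1\le t=d_r(v,y)<3\lambda g$, then $\la F(y)-F(v),e_j\ra$ is $1$ for one index $j$ and $0$ for the others. Therefore $\|F_v(y)-F_v(v)\|^2=t-\frac2k+\frac1k+\frac1k=t$. So $F_v$ satisfies (S1) and separates $v$ from all other vertices. The map $|V(r)|^{-1/2}\bigoplus_vF_v$ is as required.
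\end{proof}

\subsection{Three lemmas on kernels}
From now on we fix a straight embedding and $q\in(0,1)$. Gaussian kernels are strictly positive definite on distinct points of a Hilbert space. Hence $K_c=q^{\psi_c}$ is a strictly positive definite kernel on $c$.

Given a strictly positive definite kernel $K$ on a finite set, we write $K(x,y)=\la\xi_x,\xi_y\ra$. For a subset $A$, let $H_A$ be the span of $\{\xi_x\}_{x\in A}$ and let $\Pi_A$ be the orthogonal projection onto it. Let $Q_A$ be the quadratic form with matrix $(K|_{A\times A})^{-1}$. Thus $Q_A(\zeta)=\|h\|^2$, where $h\in H_A$ is the vector with $\la h,\xi_x\ra=\zeta(x)$ for all $x\in A$.

For a finite graph $S$ define a quadratic form
\[
E_S(\zeta)=\sum_{v\in V(S)}\zeta(v)^2+\sum_{uv\in E(S)}\frac{q^2\zeta(u)^2+q^2\zeta(v)^2-2q\,\zeta(u)\zeta(v)}{1-q^2}.
\]
Note that $E_{S\cup S'}=E_S+E_{S'}-E_{S\cap S'}$. The first lemma concerns Haagerup's kernel \cite{Haa}, and the second is the usual gluing of Gaussian fields \cite{GJSW,Lau}.

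\begin{lem}[Trees]\label{l:tree}
Let $T$ be a finite tree with the kernel $q^{d_T}$ and a root $o$, and let $v^-$ be the parent of $v\neq o$. The vectors $\eta_o=\xi_o$ and $\eta_v=(\xi_v-q\xi_{v^-})/\sqrt{1-q^2}$ form an orthonormal basis of $H_T$, and $Q_T=E_T$. If $x'$ is the vertex of a subtree $S$ nearest to $x\in T$, then $\Pi_S\xi_x=q^{d_T(x,x')}\xi_{x'}$.
\end{lem}

\begin{proof}
The unit vector $\eta_v$ is orthogonal to $\xi_u$ unless $u$ is $v$ or a descendant of $v$. This gives orthonormality. Hence $Q_T(\zeta)=\zeta(o)^2+\sum_{v\ne o}(\zeta(v)-q\zeta(v^-))^2/(1-q^2)$, which equals $E_T(\zeta)$. The last claim holds since $d_T(x,y)=d_T(x,x')+d_T(x',y)$ for $y\in S$.
\end{proof}

\begin{lem}[Gluing]\label{l:glue}
Let two strictly positive definite kernels on finite sets $A$ and $B$ agree on $T=A\cap B$. Then the form $Q_A+Q_B-Q_T$ on $\mathbb R^{A\cup B}$ is positive definite. Its inverse is a kernel extending both given ones, for which $\Pi_Ah=\Pi_Th$ for all $h\in H_B$.
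\end{lem}

\begin{proof}
Place $H_A$ and $H_B$ in $H_T\oplus(H_A\ominus H_T)\oplus(H_B\ominus H_T)$. The vectors $\xi_x$, $x\in A\cup B$, form a basis of this space. Decomposing a vector into its three components gives $Q_{A\cup B}=Q_T+(Q_A-Q_T)+(Q_B-Q_T)$.
\end{proof}

The next estimate takes the place of lacunarity. It does not depend on the number of edges in the two trees.

\begin{lem}[Angles]\label{l:angle}
Let $P,P'$ be subtrees of a cell $c$, on each of which $\psi_c$ equals the tree metric. If $\psi_c\ge m$ on $P\times P'$, then $\|\Pi_P\Pi_{P'}\|\le4q^{m/4}$.
\end{lem}

\begin{proof}
Let $t\in(0,1)$, and let the vectors $\xi_x$ realise the kernel $t^{\psi_c}$. Then the vectors $\xi_x\otimes\xi_x$ realise $t^{2\psi_c}$. Let $T$ be $P$ or $P'$, and let $\Pi$ be an orthogonal projection with $\|\Pi\xi_x\|\le\varepsilon$ for all $x\in T$. We claim that
\begin{equation}\label{e:square}
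\|(\Pi\otimes\Pi)h\|\le2\varepsilon\|h\|\qquad\text{for all }h\in\operatorname{span}\{\xi_x\otimes\xi_x: x\in T\}.
\end{equation}
By Lemma~\ref{l:tree}, applied with $t^2$, this span has the orthonormal basis
\[
\eta_o\otimes\xi_o,\qquad
\frac{\xi_v\otimes\xi_v-t^2\xi_{v^-}\otimes\xi_{v^-}}{\sqrt{1-t^4}}=\frac{\eta_v\otimes\xi_v+t\,\xi_{v^-}\otimes\eta_v}{\sqrt{1+t^2}}\quad(v\ne o),
\]
where $(\eta_v)$ is the basis for the parameter $t$. So $h=\sum\alpha_v\,\eta_v\otimes\xi_v+\sum\alpha_v'\,\xi_{v^-}\otimes\eta_v$, where $\sum\alpha_v^2$ and $\sum\alpha_v'^2$ are at most $\|h\|^2$. Since the $\eta_v$ are orthonormal, the image of the first sum under $1\otimes\Pi$ has norm at most $\varepsilon\|h\|$. The same holds for the second sum and $\Pi\otimes1$. This proves \eqref{e:square}.

Put $s=q^{1/4}$. First apply \eqref{e:square} with $t=s$, $T=P$, and $\Pi$ the projection onto the line through $\xi_z$, for $z\in P'$. We find that $\|\Pi_P\xi_z\|\le2s^m$ for the kernel $s^{2\psi_c}$. Now apply \eqref{e:square} with $t=s^2$, $T=P'$ and $\Pi=\Pi_P$. The range of $\Pi_P\otimes\Pi_P$ contains $\xi_x\otimes\xi_x$ for all $x\in P$. So $\|\Pi_P\Pi_{P'}\|\le4s^m$ for the kernel $s^{4\psi_c}=K_c$.
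\end{proof}

\section{Extension and decay of kernels}\label{s:ext}

\subsection{Finite unions of cells}
For an admissible set $Z$, let $[Z]$ be the union of its cells, a subgraph of $\xj$. Define a quadratic form on functions on its vertices by
\[
Q_Z=E_{[Z]}+\sum_{c\in Z}(Q_c-E_c),
\]
where $Q_c$ is the form inverse to $K_c$. This definition involves no ordering of the cells. If $Z'=Z\setminus\{c\}$ and $T=c\cap[Z']$, then
\begin{equation}\label{e:add}
Q_Z=Q_{Z'}+Q_c-E_T.
\end{equation}

\begin{prop}\label{p:finite}
Let $Z$ be admissible.
\begin{enumerate}[\rm(a)]
\item The form $Q_Z$ is positive definite, and the inverse kernel $K_Z$ extends $K_c$ for every $c\in Z$.
\item If $c$ is dominated in $Z$, then $K_Z$ is the gluing, as in Lemma~\ref{l:glue}, of $K_{Z\setminus\{c\}}$ and $K_c$. In particular, it extends $K_{Z\setminus\{c\}}$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on the number of cells, the case of one cell being trivial. A larger $Z$ has a dominated vertex by Lemma~\ref{l:dom}, so (a) follows from (b). Let $f$ dominate $c$ and put $Z'=Z\setminus\{c\}$. Let $C=\{f=c_0,c_1,\dots,c_m\}$ be the set of neighbours of $c$ in $Z$. By Lemma~\ref{l:three}, $T=c\cap[Z']=c\cap[C]$ is a tree on which $K_c=q^{d_T}$. In view of \eqref{e:add} and Lemmas~\ref{l:tree} and~\ref{l:glue}, it suffices to show that $K_{Z'}=q^{d_T}$ on $T$.

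We can pass from $Z'$ to $C$ by removing dominated vertices one at a time. First use Lemma~\ref{l:dom} with $\gamma=\{f\}$ until only $f$ and its neighbours remain. Then remove the neighbours outside $C$, each of which is dominated by $f$. By the induction hypothesis, $K_{Z'}$ extends $K_C$.

Put $C_j=\{c_0,\dots,c_j\}$ and $T_j=c\cap[C_j]$. By Lemma~\ref{l:three}, $T_j$ is a subtree of $T$. We show by induction on $j$ that $K_{C_j}=q^{d_T}$ on $T_j$. For every $j$, condition (S1) gives $K_{c_j}=q^{d_T}$ on $c\cap c_j$. This settles the case $j=0$.

For $j\ge1$ the cell $c_j$ is dominated by $f$ in $C_j$. So $K_{C_j}$ is the gluing of $K_{C_{j-1}}$ and $K_{c_j}$ along $S=c_j\cap[C_{j-1}]$. It remains to compute $K_{C_j}(x,y)$ for $x\in c\cap c_j$ and $y\in T_{j-1}$. Apply Lemma~\ref{l:three} to the cell $c_j$ and the cells $f,c_1,\dots,c_{j-1},c$. It shows that $S^+=S\cup(c\cap c_j)$ is a tree, on which $K_{c_j}=q^{d_{S^+}}$, and that $S$ is a subtree.

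Let $x'$ be the vertex of $S$ nearest to $x$ in $S^+$. The subtree $c\cap c_j$ meets $S$, because $c\cap c_j\cap f\neq\emptyset$. Hence the segment $[x,x']$ lies in $c\cap c_j$, and it meets $T_{j-1}$ exactly in $x'$. By Lemmas~\ref{l:glue} and~\ref{l:tree},
\[
K_{C_j}(x,y)=\la\Pi_S\xi_x,\xi_y\ra=q^{d_T(x,x')}K_{C_{j-1}}(x',y)=q^{d_T(x,x')+d_T(x',y)}=q^{d_T(x,y)}.\qedhere
\]
\end{proof}

\subsection{The kernel on $X$}
A geodesic $\gamma=(c_0,\dots,c_n)$ in $\N$, or in an admissible set, is itself admissible. Its last cell is dominated by the preceding one. Put $P_i=c_{i-1}\cap c_i$. Applying Proposition~\ref{p:finite}(b) repeatedly, we obtain
\begin{equation}\label{e:chain}
K_\gamma(x,y)=\la\xi_x,\Pi_{P_1}\cdots\Pi_{P_n}\xi_y\ra\qquad(x\in c_0,\ y\in c_n).
\end{equation}

\begin{prop}\label{p:geod}
If $\gamma=(c_0,\dots,c_n)$ is a geodesic in an admissible set $Z$, then $K_Z=K_\gamma$ on $c_0\times c_n$.
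\end{prop}

\begin{proof}
We use induction on the size of $Z$, and all equalities of kernels are meant on $c_0\times c_n$. If $Z\ne\gamma$, Lemma~\ref{l:dom} gives a dominated vertex $v\ne c_0,c_n$, and $K_Z=K_{Z\setminus\{v\}}$. If $v\notin\gamma$, we are done by induction.

Otherwise $v=c_i$ with $0<i<n$, and a vertex $f$ dominating $v$ is adjacent to $c_{i-1},c_i,c_{i+1}$. Replacing $c_i$ by $f$ gives a geodesic $\gamma'$ in $Z\setminus\{v\}$, so $K_Z=K_{\gamma'}$. In the admissible set $\gamma\cup\{f\}$, the vertices $c_i$ and $f$ dominate each other. Hence $K_{\gamma'}=K_{\gamma\cup\{f\}}=K_\gamma$.
\end{proof}

For vertices $x,y$ of $X$ define $K_q(x,y)=K_\gamma(x,y)$, where $\gamma$ is any geodesic in $\N$ from a cell containing $x$ to a cell containing $y$. By Lemma~\ref{l:exhaust}, finitely many such geodesics always lie in one admissible set $Z$, and they are geodesics in $Z$. So Proposition~\ref{p:geod} shows that $K_q$ is well defined, and that on each finite set it agrees with some $K_Z$. We have proved the following.

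\begin{prop}\label{p:global}
The kernel $K_q$ is positive definite and extends every $K_c$. It is invariant under every automorphism of $X$ that preserves the family $(\psi_c)$.
\end{prop}

\subsection{Decay}

\begin{prop}\label{p:decay}
For every $\varepsilon>0$ there is $R$ such that $|K_q(x,y)|\ge\varepsilon$ implies $d(x,y)\le R$.
\end{prop}

\begin{proof}
Let $x\ne y$, and choose $\gamma=(c_0,\dots,c_n)$ with $x\in c_0$, $y\in c_n$ and $n$ minimal. Put $P_0=\{x\}$ and $P_{n+1}=\{y\}$. For $0\le i\le n$, the sets $P_i$ and $P_{i+1}$ are disjoint subtrees of $c_i$ of diameter less than $\lambda\gi c_i$. Let $[a_i,b_i]$ be a shortest path in $c_i$ from $P_i$ to $P_{i+1}$, and let $m_i\ge1$ be its length. With $A_i=\Pi_{P_i}\Pi_{P_{i+1}}$, formula \eqref{e:chain} reads
\begin{equation}\label{e:prod}
K_q(x,y)=\la\xi_x,A_0A_1\cdots A_n\xi_y\ra .
\end{equation}
By Lemma~\ref{l:angle} and (S2),
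\begin{equation}\label{e:far}
\|A_i\|\le4q^{\Phi(m_i)/4}.
\end{equation}

Call $i$ \emph{flat} if $m_i\le\lambda\gi c_i$. In this case $P_i\cup[a_i,b_i]\cup P_{i+1}$ is a tree of diameter less than $3\lambda\gi c_i$. For $u\in P_i$ and $w\in P_{i+1}$ we then have $\la\xi_u,\xi_w\ra=q^{m_i}\la\xi_u,\xi_{a_i}\ra\la\xi_{b_i},\xi_w\ra$, that is,
\begin{equation}\label{e:flat}
A_ih=q^{m_i}\la h,\xi_{b_i}\ra\,\xi_{a_i}.
\end{equation}
If $i$ is not flat, then both $P_i$ and $P_{i+1}$ have diameter less than $m_i$.

We claim that $\|A_i\|\le\theta$ for a constant $\theta<1$ independent of $x$, $y$ and $i$. By \eqref{e:far}, there is $m_*$ such that $\|A_i\|\le1/2$ when $m_i\ge m_*$. By \eqref{e:flat}, $\|A_i\|\le q$ when $i$ is flat. In the remaining case $P_i\cup P_{i+1}$ has diameter less than $3m_*$ in $c_i$. It therefore has at most $M$ vertices, where $M$ depends only on $m_*$ and the degree bound. Their images under $F_{c_i}$ are at mutual distances in $[\sqrt{\Phi(1)},3m_*]$. Up to isometry such configurations form a compact set, so the least eigenvalue of $K_{c_i}$ on $P_i\cup P_{i+1}$ is at least some uniform $\tau>0$. Unit vectors $h\in H_{P_i}$ and $h'\in H_{P_{i+1}}$ thus satisfy $\|h-h'\|^2\ge\tau/M$. This proves the claim.

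Now suppose that $|K_q(x,y)|\ge\varepsilon$. By \eqref{e:prod}, the claim bounds $n$, and \eqref{e:far} bounds every $m_i$. For $1\le i\le n$, let $l_i$ be the distance from $b_{i-1}$ to $a_i$ in the tree $P_i$. If $i-1$ or $i$ is not flat, then $l_i<\max(m_{i-1},m_i)$. If both are flat, then \eqref{e:flat} gives $\varepsilon\le\|A_{i-1}A_i\|\le\la\xi_{b_{i-1}},\xi_{a_i}\ra=q^{l_i}$. So every $l_i$ is bounded too. Finally, $d(x,y)\le\sum m_i+\sum l_i$.
\end{proof}

\section{The main result}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:kernel}]
The assertions on $K_q$ are Propositions~\ref{p:global} and~\ref{p:decay}. Let $G$ act properly on $X$. Choose one cell $c$ in each orbit, average $\psi_c$ over the finite stabiliser of $c$, and transport the result along the orbit. An average of such kernels is realised by a rescaled direct sum of the maps, and it still satisfies (S1) and (S2). So we may assume that $G$ preserves $(\psi_c)$.

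Fix a vertex $x$. The functions $g\mapsto K_q(x,gx)$ are positive definite and vanish at infinity. Since $K_q=q$ on adjacent vertices, we have $\|\xi_x-\xi_y\|\le d(x,y)\sqrt{2-2q}$, that is,
\begin{equation}\label{e:one}
K_q(x,y)\ge1-(1-q)\,d(x,y)^2 .
\end{equation}
Hence these functions tend to $1$ pointwise as $q\to1$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The group $G$ acts freely on $\xj$, which has bounded degree. Apply Lemma~\ref{l:wallsstraight} and Theorem~\ref{t:kernel}.
\end{proof}

\section{Optimality: a group without Property PW}\label{s:opt}

Here we prove Theorem~\ref{t:nopw}. Fix $\lambda\le1/6$ and an integer $L>3/\lambda+1$.

Call a function $\sigma$ from the vertices of a graph to $\F$ a \emph{matching cut} if every vertex has at most one neighbour with a different value. We first build a graph $\Omega$ on which the value of a matching cut at a certain vertex $x$ is determined by its values on a short path $P$ far from $x$. The relators include pairs of long subdivisions of $\Omega$ that share $P$. Further relators force all but boundedly many walls of any action to induce matching cuts on these. Only boundedly many walls can then separate the two copies of $x$.

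\subsection{A rigid graph}
Call a subgraph of a cube $\F^I$ \emph{$L$--spread} if the edges of every reduced path of length at most $L$ have distinct directions. Call a set $R$ of vertices of a graph \emph{thick} if every vertex of the graph lies on at most six of the edges joining $R$ to its complement. The next proof encodes thick sets by small subsets, in the spirit of the counting method of Kleitman and Winston \cite{KW}.

\begin{lem}\label{l:sites}
There are a finite connected $L$--spread subgraph $B$ of a cube, with all degrees at least $2$ and with $0$ as a vertex, and a family of paths $(m_1,m,m_2)$ of length two in $B$, called \emph{sites}, such that:
\begin{enumerate}[\rm(a)]
\item the sites are at distance more than $L$ from each other and from $0$;
\item every thick set containing $0$ contains a site.
\end{enumerate}
\end{lem}

\begin{proof}
Put $n=6L+22$ and let $D$ be large in terms of $L$. Take a finite connected $D$--regular graph $\Gamma$ of girth more than $2n$ \cite{ES}, with a vertex $u_0$. Let $B$ be its $\mathbb Z/2$--homology cover, as in \cite{AGS}. It is the component of $(u_0,0)$ in the graph on $V(\Gamma)\times\F^{E(\Gamma)}$ with edges from $(u,z)$ to $(v,z+uv)$, for $uv\in E(\Gamma)$. On $B$ the boundary of the chain $z$ is $u+u_0$, so $z$ determines $u$. Thus $B$ is an $L$--spread subgraph of $\F^{E(\Gamma)}$. It is $D$--regular, of girth more than $2n$, and its balls of radius $t$ have at most $D^{t+1}$ vertices. Components of thick sets are thick, so it suffices to consider connected thick sets $R\ni0$.

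\smallskip\noindent\emph{Counting thick sets.}
Each sphere $S(v)$ of radius $n$ has $M=D(D-1)^{n-1}$ vertices. A random reduced path enters or leaves $R$ with probability at most $6/(D-1)$ at each step. Hence $|S(v)\cap R|\ge0.9M$ for $v\in R$, and $|S(v)\cap R|\le0.1M$ for $v\notin R$. In particular $\rho=|R|\ge0.9M$.

Let $U\subseteq R$ contain each vertex independently with probability $M^{-1/2}$, and put
\[
U'=R\,\triangle\,\{v:|S(v)\cap U|\ge\sqrt M/2\}.
\]
Only vertices within distance $n$ of $R$ can lie in $U'$. By Chernoff's inequality, each does so with probability at most $e^{-c\sqrt M}$, for an absolute constant $c>0$. So, for large $D$, some choice of $U$ has $|U|+|U'|\le k:=\lfloor2\rho M^{-1/2}\rfloor$. The pair $(U,U')$ determines $R$.

The sets $R$ and $U\cup U'\cup\{0\}$ lie within distance $n$ of each other, and $R$ is connected. Hence $U\cup U'\cup\{0\}$ can be traversed, starting at $0$, by $2k$ jumps of length at most $2n+1$. The number of connected thick sets $R\ni0$ of size $\rho$ is therefore at most
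\[
4^{k+1}D^{2k(2n+2)}\le\exp\big(\tfrac12\rho D^{-3L-10}\big).
\]
The inequality holds for large $D$ because $M^{-1/2}\le2D^{-3L-11}$.

\smallskip\noindent\emph{Choosing the sites.}
Mark the vertices independently with probability $p=D^{-L-4}$. Each marked vertex $m$ chooses a random ordered pair $m_1,m_2$ of distinct neighbours. Declare $(m_1,m,m_2)$ a site if neither $0$ nor another marked vertex lies within distance $L+2$ of $m$. Then (a) holds.

A set $R$ as above contains at least $\rho D^{-2L-5}$ vertices, including $0$, at mutual distances more than $2L+4$. Each of them other than $0$ is the centre of a site contained in $R$ with probability at least $p/2$, and these events are independent. So $R$ contains no site with probability at most $\exp(-\rho D^{-3L-10})$. Finally, $\sum_{\rho\ge0.9M}\exp(-\frac12\rho D^{-3L-10})<1$ for large $D$. Thus (b) holds with positive probability.
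\end{proof}

Let $e_1,\dots,e_4$ be the standard basis of $\F^4$. Consider the seven square faces
\[
z+\la e_3,e_4\ra\quad(z\in\la e_1,e_2\ra),\qquad z+\la e_1,e_2\ra\quad(0\ne z\in\la e_3,e_4\ra).
\]
For such a face $A$, with directions $e_i,e_j$, define a four-fold cover $B_A$ of $B$ with vertex set $V(B)\times A$. An edge $uv$ outside the sites lifts to the edges $(u,z)(v,z)$. The edges of a site lift to the \emph{special} edges $(m,z)(m_1,z+e_i)$ and $(m,z)(m_2,z+e_j)$, which we say have \emph{type} $i$ and $j$ respectively.

Let $\Omega$ be the union of the seven graphs $B_A$, in which all copies of $(0,z)$ are identified to one vertex $t_z$, together with two new edges $t_0t_{e_1}$ and $t_0t_{e_2}$. Let $P$ be the path formed by these two edges, and put $x=t_{e_1+e_2}$. By Lemma~\ref{l:sites}(a), $x$ is at distance more than $L$ from $P$.

\begin{lem}\label{l:rigid}
Every matching cut $\sigma$ of $\Omega$ satisfies $\sigma(x)=\sigma(t_0)+\sigma(t_{e_1})+\sigma(t_{e_2})$.
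\end{lem}

\begin{proof}
Fix a face $A$. For $u\in V(B)$ consider the function $\pi_u=\sigma(u,\cdot)$ on $A$, and let $R=\{u:\pi_u=\pi_0\}$. An edge leaving $R$ either belongs to a site or has a lift on which $\sigma$ is not constant. At each vertex there are at most two edges of the first kind and four of the second. So $R$ is thick, and it contains a site $(m_1,m,m_2)$.

The matching condition at $(m,z)$ now says that $\pi_0(z)$ differs from at most one of $\pi_0(z+e_i)$ and $\pi_0(z+e_j)$, for every $z\in A$. Thus $\pi_0$ cannot take a value exactly once, and $\sum_{z\in A}\sigma(t_z)=0$. Add these seven equations. The points of $\la e_1,e_2\ra$ occur once, and all other points occur twice.
\end{proof}

Applied to the indicator function of the component of $P$, the lemma shows that this component contains $x$. We discard all other components; the lemma remains true.

Give the special edges of $\Omega$ weight $3$, the edges of $P$ weight $2$, and all other edges weight $1$. Let $\widehat\Omega$ be obtained by replacing each edge by a path whose length is its weight.

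\begin{lem}\label{l:cube}
The graph $\widehat\Omega$ is an $L$--spread subgraph of a cube.
\end{lem}

\begin{proof}
Take a block of \emph{private} coordinates $\F^{E(\Gamma)}$ for each face $A$, and eight coordinates $w_i,w_i'$ for $1\le i\le4$. Send $(u,z)\in B_A$ to the point with $u$ in the block of $A$, zero in the other blocks, and $w_i=w_i'=z_i$. Along a special edge of type $i$, starting from $(m,z)$, change first $w_i$, then the private coordinate, then $w_i'$. Along $t_0t_{e_i}$ change first $w_i$ and then $w'_i$.

The vertices of $\Omega$ have distinct images. A subdivision vertex has $w_i\ne w_i'$ for exactly one $i$, and it is determined by this $i$, its private coordinates, and the values of $w_1',\dots,w_4'$. So the map is injective.

Consider a reduced path of length at most $L$. Suppose first that it meets neither $P$ nor any $t_z$. Then it lies in one $B_A$ and projects to a reduced path in $B$, which meets at most one site. Otherwise the path contains no part of a special edge. It then stays near one vertex $t_z$ or near $P$. The three vertices of $P$ lie in different graphs $B_A$, so the path meets each $B_A$ in a single segment. In both cases the directions are distinct, since $B$ is $L$--spread.
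\end{proof}

\subsection{The presentation}
Let $\Omega^+$ be $\Omega$ with a cycle of $2(L-1)$ edges of weight $1$ attached at $x$. Orient its edges. To each half-edge $\epsilon$ of $\Omega^+$ assign letters $s_\epsilon$ and $s'_\epsilon$. All these letters are distinct, except that $s_\epsilon'=s_\epsilon$ for the four half-edges of $P$. Let $\mathcal S$ be the set of these letters. The group $G$ is generated by $\mathcal S$ and one more letter $a$, with relators of two kinds.

\smallskip\noindent\emph{Graphs.}
For $\ell\ge3$, define $\Theta_\ell$ by replacing each edge of $\Omega^+$ by an \emph{arc} labelled
\[
s_\epsilon\,a^{w\ell-2}\,s_{\bar\epsilon}^{-1},
\]
where $w$ is the weight of the edge and $\epsilon,\bar\epsilon$ are its initial and terminal half-edges. Define $\Theta_\ell'$ in the same way, using the letters $s'_\epsilon$.

\smallskip\noindent\emph{Cycles.}
Fix a multiple $N$ of $4$ with $N>12/\lambda$. Order each two-element subset of $\mathcal S$ in one way, as $(s,t)$, and put $\alpha=sas^{-1}$ and $\omega=tat^{-1}$. For all integers $\mu,\mu',\nu,\nu'$ with $|\mu|\ge3$, $|\mu'|\ge|\mu|+3$ and $\nu\nu'\ne0$, take the cycle labelled by the reduced form of
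\begin{equation}\label{e:kill}
W=\alpha^2\,u^{N+1}v\,u^{N+2}v\cdots u^{2N}v,\qquad u=\alpha^\mu\omega^\nu,\quad v=\alpha^{\mu'}\omega^{\nu'}.
\end{equation}

\begin{lem}\label{l:pres}
This is a $C'(\lambda)$--presentation satisfying Theorem~\ref{t:nopw}(i).
\end{lem}

\begin{proof}
\emph{Walls.} The cycles \eqref{e:kill} have even length, since $4$ divides $N$. Pairs of opposite edges form walls with $\beta=1/2$ and $\dw=d_r$.

As graphs, $\Theta_\ell$ and $\Theta_\ell'$ are the $\ell$--fold subdivision of $\widehat\Omega$ with a cycle of length $2(L-1)\ell$ attached. On this cycle take opposite edges as walls. By Lemma~\ref{l:cube}, the subdivision lies in the $1$--skeleton of a cube $[0,\ell]^I$, and we take the walls cut out by the hyperplanes $\{x_i=k+\frac12\}$. Two edges of $\widehat\Omega$ with the same direction are at distance at least $L-1$. Hence $\gi\Theta_\ell=2(L-1)\ell$, and the $\beta$--condition holds with $\beta=1/2$.

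On the subdivision, $\dw$ is the $\ell^1$--distance. It equals the path distance for points on equal or adjacent edges of $\widehat\Omega$, and it is at least $\ell$ for all other pairs. So $\dw\ge\kappa\, d_r$ with $\kappa=1/|E(\widehat\Omega)|$.

\smallskip\noindent\emph{Pieces in the graphs.}
The label of a whole arc determines its edge and $\ell$. It does not occur in the words \eqref{e:kill}, where each power of $a$ is enclosed by a letter and its inverse. So a piece containing a whole arc is common to $\Theta_\ell$ and $\Theta'_\ell$, and lies in $P$. Therefore every piece in $\Theta_\ell$ or $\Theta_\ell'$ has length at most $6\ell<\lambda\gi\Theta_\ell$.

\smallskip\noindent\emph{Pieces in the cycles.}
For $N+2\le k\le2N-1$, we claim that the subword $vu^kvu^{k+1}v$ of $W$ occurs nowhere else. It contains $sa^{\mu'}s^{-1}$, so it does not occur in the graphs. Suppose that it occurs in the cyclic word $\widetilde W^{\pm1}$, where $\widetilde W$ is of the form \eqref{e:kill} with parameters $\tilde\mu,\tilde\mu',\tilde\nu,\tilde\nu'$. Then $\widetilde W$ belongs to the same pair $(s,t)$.

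The exponents of $\alpha$ in $\widetilde W$ are $\tilde\mu$, $\tilde\mu'$ and, once, $\tilde\mu+2$. Only $\tilde\mu$ occurs twice in a row. So $\mu=\pm\tilde\mu$, with the same sign as in $\widetilde W^{\pm1}$. The exponent $\pm(\tilde\mu+2)$ is neither $\mu$ nor $\mu'$, so the occurrence avoids it. The lengths of consecutive runs of the exponent $\mu$ increase in our subword and in $\widetilde W$, and decrease in $\widetilde W^{-1}$. Hence the sign is positive, the four parameters agree, and $k$ determines the position. This proves the claim.

Divide $W$ into the $N$ blocks $u^kv$, including $\alpha^2$ in the first. Each has length at most $2|W|/N$. By the claim, a piece cannot contain three blocks with consecutive values of $k$. So it meets at most six blocks, and its length is at most $12|W|/N<\lambda|W|$.
\end{proof}

By the Main Theorem, $G$ has the Haagerup property.

\subsection{Actions on spaces with walls}
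Let $G$ act on a space with walls, with a base point $p$. For a half-space $h$, define $\sigma_h\colon G\to\F$ by $\sigma_h(g)=1$ if and only if $gp\in h$. Any two elements of $G$ are separated by only finitely many of the functions $\sigma_h$. The action is proper if the number of $h$ separating $1$ from $g$ tends to infinity with $g$.

We use the standard description of walls along a cyclic subgroup; compare \cite{Cor}. Let $\Delta$ be the finite set of half-spaces separating $1$ from $a$. Then $h$ separates $a^n$ from $a^{n+1}$ exactly when $a^{-n}h\in\Delta$. So the half-spaces with $\sigma_h$ non-constant on $\la a\ra$ form finitely many $\la a\ra$--orbits. If the orbit of $h$ is infinite, then $\sigma_h(a^n)$ changes only finitely many times. Say that $h$ \emph{crosses} $\la a\ra$ if its orbit is infinite and the limits of $\sigma_h(a^n)$ as $n\to\pm\infty$ differ. Say that $h$ crosses the coset $g\la a\ra$ if $g^{-1}h$ crosses $\la a\ra$.

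\begin{lem}\label{l:lines}
\begin{enumerate}[\rm(a)]
\item The number of half-spaces that separate $1$ from $a^n$ and do not cross $\la a\ra$ is bounded independently of $n$.
\item For distinct $s,t\in\mathcal S$, only finitely many half-spaces cross both $s\la a\ra$ and $t\la a\ra$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The finite orbits contribute a bounded amount. If $h$ has an infinite orbit and does not cross $\la a\ra$, then $\sigma_h(a^n)$ differs from its limit for a finite number $k$ of integers $n$. At most $2k$ translates of $h$ separate any two given powers of $a$.

(b) Order the pair as in \eqref{e:kill}. The half-spaces crossing $s\la a\ra$ form finitely many free $\la\alpha\ra$--orbits, and those crossing $t\la a\ra$ form finitely many free $\la\omega\ra$--orbits. If (b) fails, two of these orbits have infinite intersection. Fix $h$ in it. Then $\alpha^{-\mu}h=\omega^\nu h$ for infinitely many $\mu$, with $\nu\neq0$ depending on $\mu$. So $h$ is fixed by two elements $u,v$ as in \eqref{e:kill}. The relation $W=1$ gives $\alpha^2h=h$, although the orbit of $h$ is free.
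\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nopw}]
It remains to show that the action is not proper. Place $\Theta_\ell$ and $\Theta'_\ell$ in the Cayley graph so that their copies of $P$ coincide. Let $x_\ell,x'_\ell\in G$ be their copies of $x$.

The $a$--segment of each arc lies in a coset of $\la a\ra$, which we call the \emph{line} of the arc. Call a half-space \emph{exceptional} for $\Theta_\ell$ if it does one of the following:
\begin{itemize}
\item it separates the ends of an edge labelled by a letter of $\mathcal S$;
\item it separates the ends of the $a$--segment of an arc without crossing its line;
\item it crosses the lines of two arcs with a common end.
\end{itemize}
The lines of two arcs with a common end $g$ are $gs\la a\ra$ and $gt\la a\ra$, with $s\ne t$. The graph $\Omega^+$ is fixed. So, by Lemma~\ref{l:lines}, the number of exceptional half-spaces is bounded independently of $\ell$. The same holds for $\Theta_\ell'$.

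A half-space $h$ that is exceptional for neither graph induces matching cuts on both copies of $\Omega$. These agree on $P$, so $\sigma_h(x_\ell)=\sigma_h(x_\ell')$ by Lemma~\ref{l:rigid}. Thus only boundedly many half-spaces separate $1$ from $g_\ell=x_\ell^{-1}x'_\ell$.

Finally, we check that the set $\{g_\ell\}$ is infinite. The tree $\Theta_\ell\cap\Theta'_\ell$ contains $t_0$ and has diameter at most $6\ell$. So it lies at distance at least $(L-6)\ell$ from $x_\ell$ in $\Theta_\ell$. Take the $G$--invariant kernels $K_q$ of \S\ref{s:main}. By \eqref{e:chain} and Lemma~\ref{l:angle}, $K_q(1,g_\ell)\to0$ as $\ell\to\infty$, for every $q$. If one element $g$ occurred infinitely often among the $g_\ell$, then $K_q(1,g)=0$ for all $q$, contradicting \eqref{e:one}. Hence the action is not proper.
\end{proof}

\begin{thebibliography}{CCJJV}

\bibitem[AF]{AF} R.~P.~Anstee and M.~Farber, \emph{On bridged graphs and cop-win graphs}, J. Combin. Theory Ser. B \textbf{44} (1988), 22--28.

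\bibitem[AGS]{AGS} G.~Arzhantseva, E.~Guentner and J.~\v Spakula, \emph{Coarse non-amenability and coarse embeddings}, Geom. Funct. Anal. \textbf{22} (2012), 22--36.

\bibitem[AO14]{AO} G.~Arzhantseva and D.~Osajda, \emph{Graphical small cancellation groups with the Haagerup property}, arXiv:1404.6807.

\bibitem[AO15]{AO15} G.~Arzhantseva and D.~Osajda, \emph{Infinitely presented small cancellation groups have the Haagerup property}, J. Topol. Anal. \textbf{7} (2015), 389--406.

\bibitem[BT]{BT} M.~Bakonyi and D.~Timotin, \emph{Extensions of positive definite functions on free groups}, J. Funct. Anal. \textbf{246} (2007), 31--49.

\bibitem[Che]{Che} V.~Chepoi, \emph{Graphs of some CAT(0) complexes}, Adv. in Appl. Math. \textbf{24} (2000), 125--179.

\bibitem[CCJJV]{CCJJV} P.-A.~Cherix, M.~Cowling, P.~Jolissaint, P.~Julg and A.~Valette, \emph{Groups with the Haagerup property}, Progr. Math. 197, Birkh\"auser, 2001.

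\bibitem[Cor]{Cor} Y.~Cornulier, \emph{Group actions with commensurated subsets, wallings and cubings}, arXiv:1302.5982.

\bibitem[ES]{ES} P.~Erd\H os and H.~Sachs, \emph{Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl}, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe \textbf{12} (1963), 251--257.

\bibitem[Gro]{Gro} M.~Gromov, \emph{Random walk in random groups}, Geom. Funct. Anal. \textbf{13} (2003), 73--146.

\bibitem[GJSW]{GJSW} R.~Grone, C.~R.~Johnson, E.~M.~S\'a and H.~Wolkowicz, \emph{Positive definite completions of partial Hermitian matrices}, Linear Algebra Appl. \textbf{58} (1984), 109--124.

\bibitem[Haa]{Haa} U.~Haagerup, \emph{An example of a non nuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. \textbf{50} (1979), 279--293.

\bibitem[HK]{HK} N.~Higson and G.~Kasparov, \emph{$E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. \textbf{144} (2001), 23--74.

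\bibitem[J\'S]{JS} T.~Januszkiewicz and J.~\'Swi\c atkowski, \emph{Simplicial nonpositive curvature}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{104} (2006), 1--85.

\bibitem[KW]{KW} D.~J.~Kleitman and K.~J.~Winston, \emph{On the number of graphs without $4$-cycles}, Discrete Math. \textbf{41} (1982), 167--172.

\bibitem[Lau]{Lau} S.~L.~Lauritzen, \emph{Graphical models}, Oxford Univ. Press, 1996.

\bibitem[OW]{OW} Y.~Ollivier and D.~T.~Wise, \emph{Kazhdan groups with infinite outer automorphism group}, Trans. Amer. Math. Soc. \textbf{359} (2007), 1959--1976.

\bibitem[Osa]{Osa} D.~Osajda, \emph{Small cancellation labellings of some infinite graphs and applications}, Acta Math. \textbf{225} (2020), 159--191.

\bibitem[OP]{OP} D.~Osajda and T.~Prytu\l a, \emph{Classifying spaces for families of subgroups for systolic groups}, Groups Geom. Dyn. \textbf{12} (2018), 1005--1060; arXiv:1604.08478.

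\bibitem[Pol]{Pol} N.~Polat, \emph{On dually compact closed classes of graphs and BFS-constructible graphs}, Discuss. Math. Graph Theory \textbf{23} (2003), 365--381.

\bibitem[Wis04]{W04} D.~T.~Wise, \emph{Cubulating small cancellation groups}, Geom. Funct. Anal. \textbf{14} (2004), 150--214.

\bibitem[Wis21]{W21} D.~T.~Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, Princeton Univ. Press, 2021.

\end{thebibliography}

\end{document}
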